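\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Dom}{\mathbb{D}}
\newcommand{\Mr}{\mathcal{M}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Product expansions of Borcherds type on hermitian symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

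\begin{document}
\maketitle

\begin{abstract}
Borcherds asked whether his automorphic products for $\mathrm{O}(n,2)$ have counterparts for other semisimple groups. They are known to exist for $\mathrm{U}(n,1)$. We show that no other hermitian symmetric domain carries a non-constant modular form, for an irreducible arithmetic group, with any one of three characteristic properties of these products: a region of convergence with algebraic boundary, exponents depending only on the norm or the genus, or a presentation as an exponential Hecke lift. In particular, on every other domain and at every cusp, the regions of convergence of the Fourier-Jacobi expansion of $\log F$ have nowhere algebraic boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Bo95,Bo98}, Borcherds constructed meromorphic modular forms for $\mathrm{O}(n,2)$ with infinite product expansions
\begin{equation}\label{eq:intro}
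F(z)=e(\pr{\rho}{z})\prod_{\lambda>0}\bigl(1-e(\pr{\lambda}{z})\bigr)^{c(\lambda)},\qquad e(x)=e^{2\pi i x},
\end{equation}
whose exponents are Fourier coefficients of an elliptic modular form. Among the open problems at the end of \cite{Bo95}, he asked whether such a construction is possible for other semisimple groups. Hofmann \cite{Hof14} obtained products for $\mathrm{U}(n,1)$ by restriction. The purpose of this paper is to show that, among the groups of hermitian type, there are no further cases.

The question needs an interpretation, since any modular form on a tube domain can be brought into the shape \eqref{eq:intro} by applying M\"obius inversion to a Fourier series of its logarithm. Borcherds products are distinguished by three properties. Their regions of convergence are bounded by pieces of algebraic hypersurfaces. Their exponents depend only on the norm of $\lambda$ and on a residue class. Finally, at a one-dimensional cusp they are exponentials of series of Hecke transforms of a Jacobi form, see \cite{GN98} and, for a general product formula at such cusps, \cite{K16}. We prove that each of these properties, taken alone, forces the domain to be that of $\mathrm{U}(n,1)$ or $\mathrm{O}(n,2)$.

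One might try to argue with the divisor. The divisor of a Borcherds lift is totally geodesic, and other domains have no totally geodesic divisors. This well-known observation, however, says nothing about products of a different origin. Indeed, a product does not display its divisor, as the factors with $\lambda$ in the positive cone vanish nowhere on the domain. Converse theorems such as Bruinier's \cite{Br14} take the shape of the divisor as a hypothesis. The closest earlier result we know of is due to Heim and Murase \cite{HM15}, who characterize holomorphic Borcherds lifts on a class of orthogonal groups by multiplicative Hecke symmetries.

Our task is thus to recover the geometry of the divisor from the expansion. In Section \ref{sec:region} we do this for the region of convergence. Its boundary is an envelope of translates of the divisor. If the boundary is algebraic, complexification gives a tangency in the product of the modular variety with its complex conjugate, which we analyze with the Ax-Schanuel theorem \cite{MPT,BCFN,BT}. (A technical lemma is deferred to Section \ref{sec:contact}.) The description of regions of convergence by amoebas comes from \cite{GKZ}, and tangencies were treated as unlikely intersections in \cite{CDMZ,UU}. For cusps whose unipotent radical has one-dimensional center, the result is essentially the bi-algebraicity criterion of Ullmo and Yafaev \cite{UY}.

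In Section \ref{sec:exponents} we turn to the other two properties. Using the operation of the parabolic subgroup on the expansion, we convert each of them into a relation among Hecke translates of $dF/F$. The idea that such relations restrict the divisor is that of Heim and Murase.

Our answer to Borcherds' question is an answer in the sense of these three properties. We do not address real analytic analogues on non-hermitian symmetric spaces.

\subsection{Overview of results}

We call the domain of $\mathrm{U}(n,1)$ a \emph{ball} and that of $\mathrm{O}(n,2)$ a \emph{Lie ball}. The Lie balls include the product of two upper half-planes and the domains of $\mathrm{Sp}_4(\R)$ and $\mathrm{U}(2,2)$. The following combines Lemma \ref{lem:domains} with Theorems \ref{thm:region}, \ref{thm:exponents} and \ref{thm:lift}.

\begin{theorem*}
Let $F$ be a non-constant meromorphic modular form for an irreducible, non-cocompact arithmetic group acting on a hermitian symmetric domain $\Dom$ of dimension at least two. Assume one of the following.
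\begin{enumerate}
\item At some cusp, a region of convergence of the Fourier-Jacobi expansion of $\log F$ has a boundary which is real algebraic near one of its points in $\Dom$.
\item $\Dom$ is a tube domain, and $F$ has a product expansion with arithmetic exponents in the sense of Definition \ref{def:arith}.
\item $F$ is an exponential lift in the sense of Definition \ref{def:lift}.
\end{enumerate}
Then $\Dom$ is a ball or a Lie ball, and $\dv F$ has a totally geodesic component. In cases 2 and 3, all components are totally geodesic.
\end{theorem*}

By \cite{Bo98,Hof14}, neither family can be omitted from the conclusion. We spell out two special cases.

\paragraph{Siegel modular forms.}
Let $F$ be a meromorphic Siegel modular form of degree $g\geq 3$, and suppose that near the cusp
\[
F(Z)=e(\tr \rho Z)\prod_{T\geq 0,\ T\neq 0}\bigl(1-e(\tr TZ)\bigr)^{c(T)}.
\]
If $c(T)$ depends only on the genus of $T$ whenever $\det T\neq0$, then $F$ is constant. Moreover, the exponents cannot have the growth rate $\exp(a(\det T)^{1/g})$, $a>0$, in all directions (Corollary \ref{cor:growth}), which for $g=2$ is the familiar Hardy-Ramanujan growth. There is also an additive version: if the Fourier coefficients of $F$ itself depend only on the genus, as those of Ikeda lifts \cite{Ik01} do, then $F$ has no poles. Corresponding statements hold for Hilbert modular forms over fields of degree at least three, with the norm in place of the genus.

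\paragraph{Signature $(p,q)$.}
Let $F$ be a non-constant meromorphic modular form for $\mathrm{U}(p,q)$ with $p>q\geq 2$. Here $\Dom$ is not a tube domain, and there are only Fourier-Jacobi expansions. At every cusp, their regions of convergence for $\log F$ have nowhere algebraic boundary in $\Dom$.

\section{Setup and notation}\label{sec:setup}

\subsection{Modular forms}
Let $G$ be an adjoint $\Q$-simple group of hermitian type which is isotropic over $\Q$. Then $G(\R)$ has no compact factors. Let $\Dom$ be its symmetric domain and $\check\Dom$ the compact dual. We assume throughout that $d=\dim\Dom\geq2$. A superscript $+$ denotes the identity component of a real group, or the rational points lying in that of $G(\R)$. Let $\Gamma\subset G(\Q)^+$ be an arithmetic group, which we may take to be neat, and set $X=\Gamma\backslash\Dom$.

A \emph{meromorphic modular form} is a meromorphic function $F\neq0$ on $\Dom$, some power of which transforms under $\Gamma$ with an integral power of the Jacobian determinant. We denote by $S\subset\Dom$ the support of $\dv F$. The boundary of the Baily-Borel compactification of $X$ has codimension at least two \cite{BB}. Hence $\Gamma\backslash S$ is an algebraic hypersurface in $X$, and the irreducible components of $S$ fall into finitely many $\Gamma$-orbits. By the Koecher principle, $S$ is empty only if $F$ is constant.

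\subsection{Fourier-Jacobi expansions}
Fix a cusp, that is, a rational boundary component. Let $P\subset G$ be its stabilizer and $U$ the center of the unipotent radical of $P$, viewed as a vector space over $\Q$. In the associated Siegel domain model \cite[Chapter III]{AMRT}, $\Dom$ lies in an affine cell $\CC^d\subset\check\Dom$ with coordinates $z=(\tau,w)$, $\tau\in U_\CC$, and $u\in U_\R$ acts by $t_u(\tau,w)=(\tau+u,w)$.

The form $dF/F$ is invariant under a lattice $L\subset U$, whose dual we denote by $L^*\subset U^*$. Since $U_\R/L$ is compact, the set $S+U_\R$ is closed in $\Dom$.

\begin{definition}
A \emph{region of convergence} for $F$ is a connected component $\Omega$ of $\Dom\setminus(S+U_\R)$. Its boundary is \emph{algebraic near} $z_0\in\partial\Omega\cap\Dom$ if there is a real polynomial $r$ on $\CC^d=\R^{2d}$ with $dr(z_0)\neq0$ such that $\partial\Omega=\{r=0\}$ in a neighborhood of $z_0$.
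\end{definition}

On such a region, $dF/F$ is holomorphic and its Fourier-Jacobi expansion, indexed by $\lambda\in L^*$, converges normally. Conversely, a connected $U_\R$-invariant open set on which the expansion converges normally cannot meet $S$, and so lies in a region of convergence.

\subsection{Monodromy groups}\label{subsec:monodromy}
Let $Y$ be an irreducible analytic component of the preimage in $\Dom$ of an irreducible subvariety of $X$, and let $\Gamma_Y$ be its stabilizer in $\Gamma$. The \emph{monodromy group} $H$ is the identity component of the Zariski closure of $\Gamma_Y$. We recall a consequence of the theorem of Deligne and Andr\'e, see \cite{An92} and \cite[Section 3]{Mo98}.

The $\Q$-group $H$ is semisimple. For $z\in Y$, the group $H_\R$ is normalized by the circle group defining the complex structure at $z$. The orbit $H(\R)^+z$ is a closed, totally geodesic, complex submanifold of $\Dom$. It is the symmetric space of $H(\R)^+$, and it contains $Y$.

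The orbit equals $\Dom$ only if $H=G$, because the summand $\mathfrak p$ of the Cartan decomposition generates $\mathfrak g$. All of this applies equally to $G\times G$.

\section{Special and non-special divisors}

We call an irreducible component $Y$ of $S$ \emph{special} if it is totally geodesic. If its monodromy group $H$ is not $G$, then $Y=H(\R)^+z$ for dimension reasons, so $Y$ is special. Conversely, a special $Y$ is open in a proper subvariety of $\check\Dom$, whose stabilizer is a proper algebraic subgroup. Thus
\begin{equation}\label{eq:dense}
Y\text{ is non-special}\iff \Gamma_Y\text{ is Zariski dense in }G.
\end{equation}
The first of the two lemmas in this section is well known.

\begin{lemma}\label{lem:domains}
If $S$ has a special component, then $\Dom$ is a ball or a Lie ball.
\end{lemma}
\begin{proof}
By a theorem of Onishchik, see \cite[Theorem 1.2]{BO}, an irreducible symmetric space of non-compact type with a totally geodesic submanifold of real codimension two is a real hyperbolic space, a ball, a Lie ball or $\mathrm{SL}_3(\R)/\mathrm{SO}(3)$. This settles the case of irreducible $\Dom$.

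Otherwise, write $\mathfrak g_\R=\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$ with $s\geq2$, and let $Y=H(\R)^+z$ be special. The Galois group permutes the simple factors transitively, so $\mathfrak h=\operatorname{Lie}H_\R$ contains none of them. Hence the complex hyperplane $T_zY=\mathfrak h\cap\mathfrak p$ contains none of the summands $\mathfrak p_i$. It follows that $\mathfrak h$ projects onto $\bigoplus_{j\neq i}\mathfrak g_j$ for every $i$. In particular $\mathfrak h\cap\mathfrak g_j$ is an ideal of $\mathfrak g_j$, hence zero, and so $\dim_\CC\mathfrak p_j=1$ for all $j$. If $s\geq3$, then for $a,b\in\mathfrak g_1$ there are elements of $\mathfrak h$ in $a+\mathfrak g_2$ and in $b+\mathfrak g_3$. Their bracket is $[a,b]$, contradicting $\mathfrak h\cap\mathfrak g_1=0$. So $\Dom$ is a product of two half-planes.
\end{proof}

Fix a lattice in $\mathfrak g_\Q$, and let $G(\Z_p)$ be the stabilizer of its $p$-adic completion.

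\begin{lemma}\label{lem:rigid}
For all but finitely many primes $p$, the following holds. If $Y$ is a non-special component of $S$ and $g\in G(\Q)^+$ satisfies $gY\subset S$, then $g\in G(\Z_p)$.
\end{lemma}
\begin{proof}
The stabilizer $\Sigma$ of $Y$ in $G(\R)^+$ is closed, and by \eqref{eq:dense} its Lie algebra is an ideal of $\mathfrak g_\R$. If $\Sigma$ contained a simple factor $G_i$, then $S$ would contain $\Gamma G_i z$ for $z\in Y$. This set is dense in $\Dom$, since $\Gamma$ is an irreducible lattice. So $\Sigma$ is discrete, and it acts properly discontinuously on $Y$ by isometries. Algebraic subvarieties of $X$ have finite volume \cite{Mu77}, hence so does $\Gamma_Y\backslash Y$. Therefore $[\Sigma:\Gamma_Y]<\infty$.

As $S$ has finitely many components modulo $\Gamma$, the elements $g$ in question lie in finitely many double cosets $\Gamma g_i\Gamma$. These are contained in $G(\Z_p)$ for almost all $p$.
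\end{proof}

\section{The region of convergence}\label{sec:region}

In this section the cusp is arbitrary.

\begin{theorem}\label{thm:region}
Let $\Omega$ be a region of convergence for a meromorphic modular form $F$. If $\partial\Omega$ is algebraic near one of its points in $\Dom$, then $\dv F$ has a special component.
\end{theorem}

The proof rests on the following lemma, which is proved in Section \ref{sec:contact}. It says that the divisor touches the boundary along a set which is large enough to determine a component. For a real hypersurface $\Mr=\{r=0\}$, we write $T^c_z\Mr=\ker\partial r(z)$ for the complex tangent space.

\begin{lemma}\label{lem:contact}
Under the hypothesis of Theorem \ref{thm:region}, there are a real polynomial $r$, a piece $\Mr$ of its zero set on which $dr\neq0$, and a non-empty real analytic submanifold $Z\subset S\cap\Mr$, such that
\[
T_zZ+iT_zZ=T_z^c\Mr\qquad\text{for all }z\in Z.
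\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:region}]
\emph{Step 1: Complexification.}
Extend a local real analytic parametrization of $Z$ to a holomorphic map $f\colon B\to\Dom$, where $B\subset\CC^m$ is a small ball with real center. Then $f(B)\subset S$, and by Lemma \ref{lem:contact} we may assume that $f$ has constant rank $d-1$. The preimage of the singular locus of $S$ is a proper analytic subset of $B$, so it does not contain all real points. After moving the center and shrinking $B$, the image $Y_0=f(B)$ is thus an open subset of the smooth locus $S_{\mathrm{reg}}$. Let $Y$ be the component of $S$ containing $Y_0$. We assume that $Y$ is non-special and derive a contradiction.

Let $\Dom'\subset\CC^d$ be the image of $\Dom$ under complex conjugation, and define $S'$ and $Y'$ likewise. Thus $\Dom'$ is the domain of $G$ with the opposite complex structure. Write $r(z)=R(z,\bar z)$ with a complex polynomial $R$, and set
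\[
f^*(t)=\overline{f(\bar t)},\qquad \phi=(f,f^*)\colon B\longrightarrow \Dom\times\Dom'.
\]
For real $t$, Lemma \ref{lem:contact} gives
\begin{equation}\label{eq:tangent}
R(\phi(t))=0,\qquad \partial_1R(\phi(t))\circ df_t=0,\qquad \partial_2R(\phi(t))\circ df^*_t=0,
\end{equation}
where $\partial_1$ and $\partial_2$ are the differentials in the two sets of variables. These identities are holomorphic in $t$, so they hold on $B$. Shrinking $B$, we may assume that $\partial_1R\circ\phi$ has no zeros and that $\Wc=\phi(B)$ is a connected submanifold. By \eqref{eq:tangent}, the algebraic hypersurface $\{R=0\}$ is smooth and tangent to $S_{\mathrm{reg}}\times S'_{\mathrm{reg}}$ at every point of $\Wc$.

\emph{Step 2: $\Wc$ lies in the graph of an isomorphism.}
By Proposition \ref{prop:tangency}, applied to $G\times G$, the manifold $\Wc$ lies in an orbit $H(\R)^+x$ of a monodromy group $H\neq G\times G$. Let $H_1$ be the first projection of $H$. The first projection of the orbit is an $H_1(\R)^+$-orbit, and it is a totally geodesic complex submanifold containing $Y_0$. Since $Y$ is non-special, it is all of $\Dom$, and $H_1=G$. The same argument with $Y'$ applies to the second projection.

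The kernels of the two projections $H\to G$ can now be viewed as normal $\Q$-subgroups of $G$. They are proper because $H\neq G\times G$, and hence trivial because $G$ is adjoint and $\Q$-simple. So both projections are isomorphisms, and the orbit is the graph of a biholomorphic map $g\colon\Dom\to\Dom'$. Such a map extends to the compact duals, so it is rational in our coordinates. We have $f^*=g\circ f$. By \eqref{eq:tangent}, the rational one-form
\[
\xi(z)=\partial_1R(z,g(z))
\]
on $\check\Dom$ spans the conormal line of $Y$ at every $z\in Y_0$.

\emph{Step 3: The conormal variety.}
Let $\mathcal N\subset\mathbb P(T^*\check\Dom)$ be the Zariski closure of the set of conormal lines of $Y$ at its smooth points. This set is a connected complex manifold, so $\mathcal N$ is already the closure of the part over $Y_0$. Thus $\mathcal N$ lies in the closure of the graph of $[\xi]$, and $\dim\mathcal N\leq d$.

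On the other hand, $\mathcal N$ is stable under $\Gamma_Y$, hence under $G(\CC)$ by \eqref{eq:dense}. As $G(\CC)$ is transitive on $\check\Dom$, all fibers of $\mathcal N\to\check\Dom$ are finite. For $z\in Y_0$, the stabilizer of $z$ in $G(\CC)$ is connected, and so it fixes the line $\CC\xi(z)$. Under this stabilizer, the cotangent space at $z$ is the direct sum of the cotangent spaces of the irreducible factors $\Dom_i$ of $\Dom$, and these summands are irreducible and pairwise non-isomorphic. Hence $\CC\xi(z)$ is the cotangent space of a one-dimensional factor $\Dom_i$. By continuity, $i$ does not depend on $z\in Y_0$. So $Y$ is a fiber of $\Dom\to\Dom_i$ and is totally geodesic, a contradiction.
\end{proof}

\paragraph{Tube domains.}
Suppose now that the cusp realizes $\Dom$ as a tube domain $U_\R+iC$ over a symmetric cone $C$. Then $P=M\ltimes U$, where $M$ acts linearly on $U$, and on $U^*$ in such a way that $\pr{m\lambda}{mz}=\pr{\lambda}{z}$. The group $M(\R)^+$ is transitive on $C$ and on the open dual cone $C^*$. Let $N$ be the norm polynomial on $U^*$, which is positive on $C^*$, and let $k$ be its degree. For Siegel modular forms $N$ is the determinant, and for Hilbert modular forms it is the field norm.

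\begin{corollary}\label{cor:growth}
Let $\Dom$ be a tube domain other than a Lie ball. Suppose that near the cusp $F$ is given by \eqref{eq:intro}, with $\lambda$ running over the non-zero elements of $L^*\cap\overline{C^*}$. Then there is no $a>0$ such that, for all unit vectors $\xi\in\overline{C^*}$,
\[
\limsup_{|\lambda|\to\infty,\ \lambda/|\lambda|\to\xi}\frac{\log^+|c(\lambda)|}{|\lambda|}=aN(\xi)^{1/k}.
\]
\end{corollary}
\begin{proof}
Assume there is such an $a$. Let $\mathcal K$ be the set of $y\in C$ with $2\pi\pr{\xi}{y}>aN(\xi)^{1/k}$ for all $\xi$. By homogeneity, $\mathcal K$ is the subset of $C$ on which the norm polynomial of $C$ exceeds a positive constant. The series $\sum|c(\lambda)|e^{-2\pi\pr{\lambda}{y}}$ converges locally uniformly on $\mathcal K$ and diverges on $C\setminus\overline{\mathcal K}$.

In particular, the tube over $\mathcal K$ lies in a region of convergence $\Omega$. The Fourier series $\sum b(\lambda)e(\pr{\lambda}{z})$ of $\log F-2\pi i\pr{\rho}{z}$ converges absolutely on $\Omega$. M\"obius inversion gives $|c(\lambda)|\leq\sum_{n\mid\lambda}|b(\lambda/n)|/n$, and $\pr{\lambda}{y}$ is bounded away from zero for fixed $y\in C$. So the first series converges on $\Omega$ as well. Thus $\Omega$ is the tube over $\mathcal K$, which contradicts Theorem \ref{thm:region} and Lemma \ref{lem:domains}.
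\end{proof}

\section{The exponents of a product expansion}\label{sec:exponents}

\subsection{Operation of the parabolic subgroup}
Let the cusp be arbitrary again. Let $\omega$ be a meromorphic function or one-form on $\Dom$ which is holomorphic outside $S$ and invariant under a lattice $L\subset U$. Write $L_p=L\otimes\Z_p$. A function $\alpha$ on $L^*/p^jL^*$ has a finite Fourier expansion $\alpha(\lambda)=\sum_u\hat\alpha(u)e(\pr{\lambda}{u})$, and we set
\[
\omega_\alpha=\sum_{u\in p^{-j}L/L}\hat\alpha(u)\,t_u^*\omega .
\]
This is meromorphic on all of $\Dom$. Its Fourier-Jacobi expansion arises from that of $\omega$ by multiplying the term of index $\lambda$ by $\alpha(\lambda)$. Note that $\hat\alpha(0)$ is the mean value of $\alpha$.

\begin{proposition}\label{prop:norelation}
Suppose that $\omega$ has a pole along a non-special component $Y$ of $S$. Then for all but finitely many primes $p$ there is no identity
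\[
\omega_\alpha=\sum_{i=1}^h a_i\,g_i^*\omega_\beta\qquad(a_i\in\CC),
\]
in which $\alpha$ and $\beta$ are periodic modulo a power of $p$, $\hat\alpha(0)\neq0$, and the $g_i$ are elements of $P(\Q)^+$ whose action on $U$ does not stabilize $L_p$.
\end{proposition}
\begin{proof}
For almost all $p$, Lemma \ref{lem:rigid} applies and $U(\Q_p)\cap G(\Z_p)=L_p$. If $g^*\omega$ has a pole along $Y$ for some $g\in G(\Q)^+$, then $gY\subset S$, and so $g\in G(\Z_p)$. Hence only the term $u=0$ of $\omega_\alpha$ has a pole along $Y$, and therefore $\omega_\alpha$ has one.

The right-hand side is a combination of the forms $(t_ug_i)^*\omega$. The element $t_ug_i$ acts on $U$ by conjugation as $g_i$ does. It does not stabilize $L_p$, and so it is not in $G(\Z_p)$. Thus the right-hand side has no pole along $Y$.
\end{proof}

\subsection{Products on tube domains}
Let $\Dom=U_\R+iC$ as in Section \ref{sec:region}, and let $M_1$ be the simply connected cover of the derived group of $M$. It is trivial exactly if $\Dom$ is a product of half-planes. Given a compact open subgroup $K\subset M_1(\mathbb A_f)$, two vectors of $U^*$ are in the same \emph{genus} if they are equivalent under $M_1(\R)\times K$.

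\begin{definition}\label{def:arith}
A function $c\colon L^*\to\CC$ is \emph{arithmetic} if one of the following holds on the set of $\lambda$ with $N(\lambda)\neq0$.
\begin{enumerate}
\item[(a)] For some $\ell\geq1$, the value $c(\lambda)$ depends only on $N(\lambda)$ and on $\lambda$ modulo $\ell L^*$.
\item[(b)] $M_1$ is non-trivial, and for some $K$ the value $c(\lambda)$ depends only on the genus of $\lambda$.
\end{enumerate}
\end{definition}

If $M_1$ is non-trivial, (a) is a special case of (b). For Siegel modular forms, $M_1=\mathrm{SL}_g$, and every invariant of the classical genus satisfies (b). The exponents in \cite[Theorem 13.3]{Bo98} satisfy (a).

A \emph{chamber} for $c$ is a non-empty convex open set $W\subset C$ which meets no hyperplane $\lambda^\perp$ with $\lambda\neq0$ and $c(\lambda)\neq0$. It may be arbitrarily small.

\begin{theorem}\label{thm:exponents}
Let $F$ be a meromorphic modular form on a tube domain.
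\begin{enumerate}
\item Let $c_\zeta$ be arithmetic functions, indexed by finitely many roots of unity $\zeta$, with a common chamber $W$. Suppose that on $U_\R+iW$ the form $F$ is a constant multiple of the normally convergent product
\[
e(\pr{\rho}{z})\prod_{\zeta}\ \prod_{\substack{\lambda\in L^*\\ \pr{\lambda}{W}>0}}\bigl(1-\zeta e(\pr{\lambda}{z})\bigr)^{c_\zeta(\lambda)}.
\]
Then all components of $\dv F$ are special.
\item Let $c$ be an arithmetic function with a chamber $W$. Suppose that on $U_\R+iW$ the form $F$ has the Fourier expansion $c(0)+\sum_{\pr{\lambda}{W}>0}c(\lambda)e(\pr{\lambda}{z})$. Then all components of the polar divisor of $F$ are special.
\end{enumerate}
Unless $\Dom$ is a Lie ball, $F$ is thus constant in the first case and holomorphic in the second.
\end{theorem}

For the proof we need elements of $M(\Q)$ which are close to the identity at infinity and are not integral at $p$.

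\begin{lemma}\label{lem:m}
Let finitely many arithmetic functions $c$ be given. There are infinitely many primes $p$ with the following property. Every neighborhood of $1$ in $M(\R)$ contains an $m\in M(\Q)$ with $mL_p\neq L_p$, for which there is a residue class $B=\lambda_0+p^jL^*$ with $0\notin B$ such that:
\begin{enumerate}
\item $mB$ is a union of residue classes of $L^*$ modulo a power of $p$.
\item For $\lambda\in B$ and $n\geq1$, we have $\lambda/n\in L^*$ if and only if $m\lambda/n\in L^*$. In that case $c(m\lambda/n)=c(\lambda/n)$ for each of the given functions.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{First case: $M_1$ is non-trivial.} We may assume that (b) holds for all the functions with the same $K=\prod_qK_q$, and that $K_q$ stabilizes $L_q^*$. Choose $\lambda_0\in L^*\cap C^*$. Its stabilizer in $M_1$ has positive dimension and a compact group of real points, so it contains a non-trivial $\Q$-torus $T$ with $T(\R)$ compact. Let $p$ be any of the infinitely many primes at which $T$ splits.

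By the unit theorem for tori, there is an element of infinite order in $T(\Q)$ which lies in $K_q$ for all $q\neq p$. None of its non-trivial powers stabilizes $L_p$, for such a power would stabilize $L$ and lie in a compact group, and so have finite order. By compactness of $T(\R)$, some non-trivial power $m$ is as close to $1$ as we wish.

Let $A$ be the connected center of $M$. The map $M_1\times A\to U^*$, $(h,a)\mapsto ha\lambda_0$, is a submersion at the identity, since $C^*$ is homogeneous. For large $j$, every $\lambda\in\lambda_0+p^jL_p^*$ can therefore be written as $ha\lambda_0$ with $h\in K_p\cap m^{-1}K_pm$ and $a\in A(\Q_p)$. In particular $N(\lambda)\neq0$. Since $m$ fixes $a\lambda_0$, we get
\[
m\lambda=(mhm^{-1})h^{-1}\lambda\in K_p\lambda .
\]
Thus, for $\lambda\in B$, the vectors $\lambda/n$ and $m\lambda/n$ are in the same genus. This proves the second claim and the inclusion $mB\subset L^*$. The first claim follows because $m$ stabilizes $L_q^*$ for $q\neq p$.

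\emph{Second case: $M_1$ is trivial.} Here $G=\operatorname{Res}_{E/\Q}\mathrm{PGL}_2$ for a totally real field $E$ of degree $d\geq2$. We identify $U^*$ with $E$, on which $M(\Q)=E^\times$ acts by multiplication, and we take a common $\ell$ in (a). Let $p\nmid\ell$ be a prime which splits completely into $\mathfrak p_1,\dots,\mathfrak p_d$ and for which $L_p^*=\mathcal O_E\otimes\Z_p$.

Consider the totally positive elements of norm one which stabilize $L_q^*$ and act trivially on $L_q^*/\ell L_q^*$ for all $q\neq p$. Among them is a generator $x$ of a positive power of $\mathfrak p_1\mathfrak p_2^{-1}$. By Dirichlet's theorem, the units among them are cocompact in the group of totally positive norm one elements of $E\otimes\R$. So some product $m$ of such a unit and a positive power of $x$ is as close to $1$ as we wish.

The valuations of $m$ above $p$ are $(v,-v,0,\dots,0)$ with $v>0$. Choose $\lambda_0\in L^*$ with valuations $(0,v,0,\dots,0)$, and take $j>v$. For $\lambda\in B$, the valuations of $m\lambda$ are $(v,0,\dots,0)$. Hence $\lambda$ and $m\lambda$ lie in $L^*$, and neither is divisible by $p$. They are therefore divisible by the same integers $n$, and $\lambda/n$ and $m\lambda/n$ have the same non-zero norm and the same class modulo $\ell L^*$. The first claim follows as before.
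\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponents}]
In the first case, set $\omega=dF/F$. For $y=\operatorname{Im}z\in W$ we have, up to an additive constant,
\[
\log F=2\pi i\pr{\rho}{z}+\sum_{\pr{\lambda}{y}>0}b(\lambda)e(\pr{\lambda}{z}),\qquad
b(\lambda)=-\sum_\zeta\ \sum_{\substack{n\geq1\\ \lambda/n\in L^*}}\frac{\zeta^n}{n}\,c_\zeta(\lambda/n).
\]
In the second case, set $\omega=F$ and $b=c$.

Let $p$ be as in Lemma \ref{lem:m}, and take $m$ so close to $1$ that $W\cap m^{-1}W\neq\emptyset$. Then $b(m\lambda)=b(\lambda)$ for $\lambda\in B$. Since $\pr{m\lambda}{mz}=\pr{\lambda}{z}$, we get for $y\in W\cap m^{-1}W$
\[
\sum_{\substack{\lambda\in B\\ \pr{\lambda}{y}>0}}b(\lambda)e(\pr{\lambda}{z})
=\sum_{\substack{\mu\in mB\\ \pr{\mu}{my}>0}}b(\mu)e(\pr{\mu}{mz}).
\]
Let $\alpha$ and $\beta$ be the characteristic functions of $B$ and $mB$. Both vanish at $0$. So $\omega_\alpha=m^*\omega_\beta$ on an open set, and hence on $\Dom$. As this holds for infinitely many $p$, Proposition \ref{prop:norelation} shows that $\omega$ has poles only along special components. The last assertion follows from Lemma \ref{lem:domains}, since a ball of dimension at least two is not a tube domain.
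\end{proof}

\subsection{Exponential lifts}
Finally, let $\Dom$ be arbitrary and consider a cusp with $\dim U=1$. Normalize $\tau$ so that $L=\Z$. Writing $F$ as a quotient of holomorphic forms, we obtain an expansion
\[
F(\tau,w)=\psi(w)\,e(a\tau)\exp\Bigl(\sum_{n\geq1}\Phi_n\Bigr),\qquad \Phi_n=\phi_n(w)e(n\tau).
\]
It is valid for $w$ outside a proper analytic subset and for $\operatorname{Im}\tau$ large, locally uniformly in $w$. An \emph{index raising operator of degree $p$} is a finite linear combination of pullbacks by elements of $P(\Q)^+$ which act on $U$ as multiplication by $p$.

\begin{definition}\label{def:lift}
We call $F$ an \emph{exponential lift} if, for infinitely many primes $p$, there is an index raising operator $V_p$ of degree $p$ such that $\Phi_{pn}=V_p\Phi_n$ for all $n$ prime to $p$.
\end{definition}

\begin{example}
For Siegel modular forms of degree $g$, the $\phi_n$ are meromorphic Jacobi forms of degree $g-1$ and weight $0$. The usual Hecke operator $V_n$ is a normalized sum of pullbacks by $\gamma\oplus\operatorname{diag}(n,1)$. Here $\gamma$ runs over the integral symplectic similitudes of size $2g-2$ and multiplier $n$, modulo $\mathrm{Sp}_{2g-2}(\Z)$. As $V_{pn}=V_pV_n$ for $p\nmid n$, the definition covers every form with $\Phi_n=V_n\Phi_1$. For $g=2$, this is the lifting of Gritsenko and Nikulin \cite{GN98}.
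\end{example}

\begin{theorem}\label{thm:lift}
All components of the divisor of an exponential lift are special. In particular, exponential lifts are constant unless $\Dom$ is a ball or a Lie ball.
\end{theorem}
\begin{proof}
Set $\omega=dF/F$. Let $\alpha$ be the characteristic function of the integers exactly divisible by $p$, and $\beta$ that of the integers prime to $p$. Both are periodic modulo $p^2$ and vanish at $0$, and $\hat\alpha(0)=(p-1)/p^2$. The hypothesis gives $\omega_\alpha=V_p\,\omega_\beta$ for generic $w$ and large $\operatorname{Im}\tau$, hence on $\Dom$. Now apply Proposition \ref{prop:norelation} and Lemma \ref{lem:domains}.
\end{proof}

\section{Proof of the contact lemma}\label{sec:contact}

Here we prove Lemma \ref{lem:contact}. Let $O\subset\Dom$ be a small ball such that $\Mr=\partial\Omega\cap O=\{r=0\}\cap O$ is a smooth hypersurface, on which $dr\neq0$, dividing $O$ into two parts. At least one part lies in $\Omega$, say $O_-=\{r<0\}\cap O$. No translate $S+u$ with $u\in U_\R$ meets $O_-$, while these translates cover $\Mr$. Since $\partial\Omega$ is invariant under $U_\R$, we have $U_\R\subset T_z\Mr$ for all $z\in\Mr$.

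\paragraph{The Levi form.}
The set $O_-$ is a component of the open set $\bigcap_u\bigl(O\setminus(S+u)\bigr)$. This is an intersection of pseudoconvex sets, hence pseudoconvex. So the Levi form of $r$ is positive semidefinite on $T^c\Mr$, see \cite[Section 2.6]{Hor}.

Replacing $O$ by a smaller open set meeting $\Mr$, we may assume that the Levi form has constant rank. Its null spaces $E_z$ are then tangent to a real analytic foliation of $\Mr$ by complex manifolds \cite{Fr74}, whose leaves may be points. We may further assume that $\Mr\cong\Delta\times\Mr'$ is a foliation chart with connected leaves $\Delta\times\{x\}$.

Each translate $S+u$ meets $\Mr$ in a union of leaves. Indeed, let $z\in(S+u)\cap\Mr$, and let $h$ be a local equation for $S+u$ at $z$. A small piece of the leaf through $z$, moved slightly along the inner normal, lies in $O_-$, where $h$ has no zeros. By Hurwitz's theorem, $h$ vanishes identically on the leaf near $z$. Thus $S+u$ meets each leaf in an open and closed subset.

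\paragraph{The choice of $Z$.}
Let $(u_j)$ be a dense sequence in $U_\R$. By the above, $(S+u_j)\cap\Mr$ is the product of $\Delta$ with a real analytic subset of $\Mr'$. So it is a countable union of real analytic submanifolds $Z$, each of them a union of leaves. For each such $Z$, consider the map $(z,u)\mapsto z+u$ on the open subset of $Z\times U_\R$ where $z+u\in O$. It takes values in $\Mr$.

The images of these countably many maps cover $\Mr$. For if $z\in\Mr\cap(S+u)$ and $u_j$ is close to $u$, then $z-u+u_j\in(S+u_j)\cap\Mr$. By Sard's theorem, one of the maps is a submersion somewhere. We shrink the corresponding $Z$, and translate $Z$, $O$ and $r$ by $-u_j$. Then $Z\subset S\cap\Mr$, and
\begin{equation}\label{eq:span}
T_zZ+U_\R=T_z\Mr,\qquad E_z\subset T_zZ\qquad(z\in Z).
\end{equation}

\paragraph{The tangent spaces of $Z$.}
A real analytic arc $\gamma$ in $Z$ extends to a holomorphic disc in $S$. This disc avoids $O_-$, so $r\circ\gamma$ has a minimum at $0$. Hence $dr$ annihilates both $\gamma'(0)$ and $i\gamma'(0)$, which shows $T_zZ\subset T_z^c\Mr$. Setting $U_z=U_\R\cap T_z^c\Mr$, we get from \eqref{eq:span}
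\[
T_zZ+U_z=T_z^c\Mr .
\]

Let $\theta$ be the real one-form $i\partial r|_{\Mr}$, whose kernel is $T^c\Mr$. Both summands are isotropic for $d\theta$. For the first, this follows from $\theta|_Z=0$. For the second, note that the constant vector fields $u\in U_\R$ commute and that their flows preserve $T^c\Mr$. So the Lie derivative of $\theta$ along $u$ is $a_u\theta$ for some function $a_u$, and
\[
d\theta(u,u')=a_u\theta(u')-a_{u'}\theta(u).
\]
This vanishes at $z$ if $u,u'\in U_z$.

For $v\in T_z^c\Mr$, the number $d\theta(v,iv)$ is a fixed non-zero multiple of the Levi form at $v$. Since the Levi form is definite on $T_z^c\Mr/E_z$, the form $d\theta$ is symplectic on this quotient, and no isotropic subspace contains a complex line. Two isotropic subspaces which span the quotient must each have half its real dimension. So $T_zZ/E_z$ is totally real of half the dimension, and $T_zZ+iT_zZ=T_z^c\Mr$. \qed

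\appendix
\section{Tangencies and the Ax-Schanuel theorem}

Let $G_1$ be an adjoint $\Q$-group of hermitian type without compact real factors, let $\Dom_1$ be its domain, and let $\pi\colon\Dom_1\to X_1=\Gamma_1\backslash\Dom_1$ be the quotient by a neat arithmetic group. The standard principal bundle
\[
\mathcal P=\Gamma_1\backslash\bigl(\Dom_1\times G_1(\CC)\bigr)
\]
is an algebraic torsor over $X_1$. It carries an algebraic flat connection, whose leaves are the images of the sets $\Dom_1\times\{h\}$, and the map $\kappa\colon\mathcal P\to\check\Dom_1$, $[z,h]\mapsto h^{-1}z$, is algebraic \cite[Chapter III]{Mi90}. We use the Ax-Schanuel theorem in the following form, see \cite[Theorem A]{BCFN} and \cite[Theorem 1.3]{BT}.

\begin{theorem}\label{thm:AS}
Let $V\subset\mathcal P$ be an irreducible algebraic subvariety, and let $\mathcal V$ be an irreducible analytic subset of its intersection with a leaf. If $\dim V<\dim\mathcal V+\dim G_1$, then the Zariski closure of the image of $\mathcal V$ in $X_1$ has monodromy group different from $G_1$.
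\end{theorem}

\begin{proposition}\label{prop:tangency}
Let $T\subset X_1$ and $A\subset\check\Dom_1$ be smooth, locally closed algebraic subvarieties. Let $\Wc\subset A\cap\pi^{-1}(T)$ be a connected complex submanifold, at no point of which $A$ and $\pi^{-1}(T)$ are transversal. Then $\Wc$ lies in an orbit $H(\R)^+x$ of a monodromy group $H\neq G_1$, as in Section \ref{subsec:monodromy}.
\end{proposition}
\begin{proof}
Let $V_0$ be the set of $[z,h]\in\mathcal P$ such that $z$ is a point of non-transversal intersection of $hA$ and $\pi^{-1}(T)$. Inside $\mathcal P|_T\cap\kappa^{-1}(A)$, this is the locus where $d\kappa$ does not map the horizontal lift of the tangent space of $T$ onto the normal space of $A$. So $V_0$ is locally closed in the Zariski topology.

Let $V$ be the Zariski closure of the image of $\Wc\times\{1\}$ in $\mathcal P$. It is irreducible, and $V\cap V_0$ is open and dense in $V$. Choose an irreducible analytic component $\tilde V$ of the preimage of $V$ in $\Dom_1\times G_1(\CC)$ which contains $\Wc\times\{1\}$.

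Since $G_1(\CC)$ is transitive on $\check\Dom_1$, Sard's theorem shows that $hA$ is transversal to $\pi^{-1}(T)$ for almost all $h$. Hence the projection $\tilde V\to G_1(\CC)$ maps a dense open subset into a null set, and its generic rank is less than $\dim G_1$. By semicontinuity, every component of every fiber has dimension greater than $\dim V-\dim G_1$. Now apply Theorem \ref{thm:AS} to a component of the fiber over $1$ which contains $\Wc\times\{1\}$, and use Section \ref{subsec:monodromy}.
\end{proof}

\end{document}
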